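\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,algorithm,cite}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\VI}{\mathrm{VI}}
\newcommand{\Ga}{G^{\mathrm a}}
\newcommand{\Gt}{G^{\mathrm t}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Distributed Equilibrium Computation in Hierarchical Small Cell Networks at Any SNR:\\ A Surrogate VI Framework}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Power control in a two-tier small cell network with global quality of service (QoS) constraints is a generalized Nash equilibrium problem (GNEP). The standard convergence conditions for distributed pricing in this problem tolerate an amount of interference that tends to zero as the signal-to-noise ratio (SNR) grows. We remove this restriction by replacing the variational inequality of the game with surrogates. The first surrogate gives a single-loop pricing algorithm that converges linearly to a generalized Nash equilibrium (GNE) whenever the matrix of normalized cross gains has spectral radius below one. This is the classical condition for iterative water-filling without QoS constraints, and it involves no noise level, power budget, or QoS target. The second surrogate reaches the variational equilibrium (VE) whenever an explicit index, which stays bounded as the noise vanishes, is at most one. We then show that this threshold is sharp. Arbitrarily close above it, the VE may be nonunique and is PPAD-hard to approximate, even if the interference graph is acyclic, in which case an exact GNE can be found in polynomial time. With $M$ small cells and $N$ channels, the largest relative interference level that guarantees a unique VE at every SNR has order $1/(MN)$.
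\end{abstract}

\section{Introduction}

Small cell base stations (SBSs) raise the capacity of a cellular network by reusing the spectrum of a macrocell base station (MBS). In doing so they disturb one another as well as the macrocell users (MUEs), whose quality of service (QoS) has to be preserved. Backhaul between base stations (BSs) is scarce, so the transmit powers should be set from local measurements and a few broadcast signals.

Without QoS constraints, this task is well understood. Each BS maximizes its own rate by water-filling \cite{Yu}, and the iteration converges if the matrix $\bar H$ of worst-case normalized cross gains satisfies $\rho(\bar H)<1$ \cite{LuoPang,SPB}. This condition does not depend on the signal-to-noise ratio (SNR).

Constraints on the aggregate interference couple the strategy sets and turn the game into a generalized Nash equilibrium problem (GNEP) \cite{FK}. The usual approach is to price the constraints and to compute a particular generalized Nash equilibrium (GNE), the variational equilibrium (VE), which solves a variational inequality (VI). Such pricing methods were developed for cognitive radio in \cite{PSPF,HG,GCA}. Wang, Guan, Huang, Schober, and You \cite{Wang} treated small cell networks, where the protected transmitter is itself a player. Their algorithms converge to a GNE, namely a VE, when a certain matrix $\Psi$ is positive (semi)definite. For a symmetric network, this forces the cross gains to be of order $\mathrm{SNR}^{-2}$. The finer monotonicity estimates of \cite{PSPF,SFPP} allow order $\mathrm{SNR}^{-1}$. Neither covers a fixed network at high SNR.

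It is natural to ask whether $\rho(\bar H)<1$ still suffices under global QoS constraints. We show that it does for computing a GNE, and that it does not for computing a VE efficiently unless $\mathrm{PPAD}\subseteq\mathrm{FP}$. Our contributions are as follows.
\begin{itemize}
\item We prove that every solution of a certain affine VI is an exact GNE. A single-loop pricing algorithm then converges linearly under a condition on the gains alone, which is implied both by $\rho(\bar H)<1$ and by each hypothesis on $\Psi$ in \cite{Wang}. The convergence factor does not depend on the noise or the budgets (Theorem~\ref{thm:gne}).
\item With a second surrogate, the same algorithm converges to a VE if an explicit index satisfies $\theta\le1$. This condition is weaker than $\Psi\succeq0$, and $\theta$ stays bounded as the noise vanishes (Theorem~\ref{thm:ve}).
\item We show that relative interference of order $1/(MN)$ guarantees a unique VE, and that this order is optimal. Our examples also show that the P-matrix criterion for uniqueness in \cite[Prop.~1]{Wang} is incorrect (Propositions~\ref{pro:mon}--\ref{pro:order}).
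\item For every $\delta>0$, we prove that approximating a VE is PPAD-hard when $\theta\le1+\delta$ and $\rho(\bar H)=0$ (Theorem~\ref{thm:hard}).
\end{itemize}

The affine description of water-filling equilibria without shared constraints is due to Luo and Pang \cite{LuoPang}. It is lost once prices are subtracted from the rates. Our observation is that it can be kept by selecting a different GNE. Reaching other GNEs through modified VIs is itself an established idea \cite{Rosen,NTF}. The iteration that we apply to the surrogates is the extragradient method \cite{Kor}, and deriving its linear rate from an error bound follows Tseng \cite{Tseng}. The hardness proof starts from the \textsc{Pure-Circuit} problem \cite{DFHM}.

Section II describes the model. Section III constructs the surrogates, and Section IV gives the algorithm and the convergence theorems. Section V establishes the limits of the VE. Section VI compares the conditions on an example, and Section VII concludes. Longer proofs are in the Appendix.

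\textit{Notation:} For a possibly nonsymmetric matrix, $B\succeq0$ and $B\succ0$ refer to its symmetric part. Other vector and matrix inequalities are entrywise. We write $\rho(\cdot)$ for the spectral radius and $\|\cdot\|$ for the Euclidean or spectral norm. The projections of $x$ onto $[a,b]$ and $[0,\infty)$ are $[x]_a^b$ and $[x]_+$. A sequence converges linearly with factor $\varrho<1$ if its $k$th error is $O(\varrho^k)$.

\section{Problem Statement}

\subsection{System Model}

We use the model of \cite{Wang}. BS $0$ is the MBS, and BSs $1,\dots,M$ are the SBSs, with $M\ge1$. There are $N$ channels and hence $d\triangleq N(M+1)$ transmit powers $p_{in}$. On channel $n$, the user of BS $i$ has noise power $\sigma_i(n)>0$ and receives BS $j$ with gain $h_{ji}(n)\ge0$, where $h_{ii}(n)>0$. Put
\[
s_{in}\triangleq\frac{\sigma_i(n)}{h_{ii}(n)},\qquad
H_{ij}(n)\triangleq\frac{h_{ji}(n)}{h_{ii}(n)}\quad(j\ne i),
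\]
and let $H_{ii}(n)\triangleq0$, $A(n)\triangleq I+H(n)$, and $\bar H_{ij}\triangleq\max_nH_{ij}(n)$. The normalized received powers and the rates are
\begin{align*}
x_{in}(p)&\triangleq s_{in}+\sum_{j=0}^MA_{ij}(n)p_{jn},\\
R_i(p)&\triangleq\sum_{n=1}^N\log\frac{x_{in}(p)}{x_{in}(p)-p_{in}}.
\end{align*}
The power constraints $0\le p_{in}\le P_{in}$ and $\sum_np_{in}\le P_i$ define a set $\cS^{\mathrm{pow}}$.

The MUE on channel $n$ requires a rate of at least $\gamma_n$. With $\Gamma_n\triangleq e^{\gamma_n}-1$, this reads
\[
g_n(p)\triangleq b_n+\sum_{i=0}^Mc_{in}p_{in}\le0,
\]
where $b_n\triangleq\Gamma_ns_{0n}$, $c_{0n}\triangleq-1$, and $c_{in}\triangleq\Gamma_nH_{0i}(n)$ for $i\ge1$. We assume that the polytope $\cS\triangleq\{p\in\cS^{\mathrm{pow}}:g(p)\le0\}$ is nonempty.

\subsection{Problem Formulation}

A point $p\in\cS$ is a \emph{GNE} if, for each $i$, the vector $p_i=(p_{in})_n$ maximizes $R_i(\cdot,p_{-i})$ over
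$\cS_i(p_{-i})\triangleq\{q:(q,p_{-i})\in\cS\}$.
An \emph{$\epsilon$-solution} of $\VI(\cS,G)$ is a point $p\in\cS$ with
\[
(q-p)^TG(p)\ge-\epsilon\qquad\forall q\in\cS,
\]
and a solution is a $0$-solution. Let
\[
f_{in}(p)\triangleq-\partial R_i/\partial p_{in}=-1/x_{in}(p).
\]
The solutions and $\epsilon$-solutions of $\VI(\cS,f)$ are the \emph{VEs} and \emph{$\epsilon$-VEs}. A VE always exists, and every VE is a GNE \cite{FK}.

In our notation, the matrix used in \cite{Wang} is
\[
\Psi_{ii}=\min_n\frac1{x_{in}(p^{\max})^2},\qquad
\Psi_{ij}=-\max_n\frac{H_{ij}(n)}{s_{in}^2}\quad(j\ne i),
\]
where $p^{\max}_{in}=\min\{P_i,P_{in}\}$. Theorems 2 and 3 of \cite{Wang} give two-loop algorithms that converge to a VE if $\Psi\succ0$ and $\Psi\succeq0$, respectively. These are the results that we improve.

\section{Surrogate VI Reformulations of the GNEP}

\subsection{An Affine Surrogate for the GNE}

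Choose weights $w_i>0$ and constants $K_i$ such that $K_i>x_{in}(p)$ for all $n$ and all $p\in\cS$. Let $W\triangleq\diag(w_0,\dots,w_M)$ and
\[
\Ga_{in}(p)\triangleq w_i\bigl(x_{in}(p)-K_i\bigr).
\]
The maps $\Ga$ and $f$ rank the channels of each BS in the same order. It turns out that a best response depends only on this order.

\begin{lem}\label{lem:aff}
For arbitrary gains, every solution of $\VI(\cS,\Ga)$ is a GNE.
\end{lem}
\begin{proof}
Let $p$ be a solution, fix $i$, and write $x_n=x_{in}(p)$. Each QoS constraint contains at most one power of BS $i$. Hence, for suitable $\alpha_n$ and $\beta_n$,
\[
\cS_i(p_{-i})=\Bigl\{q:\alpha_n\le q_n\le\beta_n,\ \sum_nq_n\le P_i\Bigr\}.
\]
By the VI, $p_i$ maximizes $\sum_n(K_i-x_n)q_n$ over this set, and all coefficients of this linear function are positive.

If $p_{in}=\beta_n$ for all $n$, then $p_i$ is a best response because $R_i$ increases in $p_i$. Otherwise the budget is tight. Let $\xi=\min\{x_n:p_{in}<\beta_n\}$. If $p_{im}>\alpha_m$, then $x_m\le\xi$, since otherwise moving power from $m$ to a channel attaining $\xi$ would increase the linear function. Thus $(1/x_n-1/\xi)(q_n-p_{in})\le0$ for every feasible $q$ and every $n$. Summing gives
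\[
\nabla_{p_i}R_i(p)^T(q-p_i)\le\frac1\xi\Bigl(\sum_nq_n-P_i\Bigr)\le0.
\]
Since $R_i$ is concave in $p_i$, the vector $p_i$ is a best response.
\end{proof}

The map $\Ga$ is monotone exactly when
\begin{equation}
WA(n)\succeq0,\qquad n=1,\dots,N.\label{eq:D}
\end{equation}
This is a weighted, semidefinite form of the uniqueness condition of \cite{LuoPang} for the game without QoS constraints. Define
\[
L^{\mathrm a}\triangleq\max_n\|W^{1/2}A(n)W^{-1/2}\|.
\]

\begin{lem}\label{lem:w}
(a) If $\rho(\bar H)<1$, or if $\rho(\bar H)=1$ and $\bar H$ is irreducible, then some $W$ satisfies \eqref{eq:D} and $L^{\mathrm a}\le2$. In the first case one can ensure $WA(n)\succ0$ for all $n$.

(b) If $\Psi$ is a P-matrix, then $\rho(\bar H)<1$. If $\Psi\succeq0$, then \eqref{eq:D} holds with $w_i=\Psi_{ii}$.
\end{lem}
\begin{proof}
See Appendix~\ref{app:w}.
\end{proof}

\subsection{A Truncated Surrogate for the VE}

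The SNR enters $\Psi$ because $1/x$ is steep near the noise floor. At high SNR, however, no VE lies in that region. To make this precise, let $\bar p_{in}\triangleq\max_{q\in\cS}q_{in}$. Explicitly,
\begin{align*}
\bar p_{0n}&=\min\Bigl\{P_{0n},\,P_0-\sum_{m\ne n}b_m\Bigr\},\\
\bar p_{in}&=\min\{P_{in},\,P_i,\,(\bar p_{0n}-b_n)/c_{in}\},\quad i\ge1,
\end{align*}
where the last term is omitted if $c_{in}=0$. Put
\[
r_{in}\triangleq s_{in}+\bar p_{in},\quad
\ell_{in}\triangleq\max\Bigl\{s_{in},\frac{r_{in}}d\Bigr\},\quad
u_{in}\triangleq x_{in}(\bar p).
\]
Let $y_{in}(x)$ equal $1/x$ on $[\ell_{in},u_{in}]$, and extend it to $\mathbb R$ by the tangent lines at the two endpoints. The truncated surrogate is
\[
\Gt_{in}(p)\triangleq-y_{in}(x_{in}(p)).
\]
The next proof adapts the equal-share argument familiar from proportional fairness.

\begin{lem}\label{lem:loc}
Let $0\le\epsilon\le\epsilon_0\triangleq\min_{i,n}s_{in}/u_{in}$. For arbitrary gains, $\VI(\cS,\Gt)$ and $\VI(\cS,f)$ have the same $\epsilon$-solutions.
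\end{lem}
\begin{proof}
Let $p$ be an $\epsilon$-solution of either problem, let $x=x(p)$, and let $-\pi$ be the value of the corresponding map at $p$. We have $s\le x\le u$. In both cases $0<\pi_{in}\le1/x_{in}$, and $\pi_{in}>1/\ell_{in}$ whenever $x_{in}<\ell_{in}$. Since $p_{in}\le x_{in}-s_{in}$, every product $\pi_{in}p_{in}$ is at most $1-\epsilon_0$.

Fix $(i,n)$ and test the VI with a point $q\in\cS$ that has $q_{in}=\bar p_{in}$. Since $q\ge0$ and $d\ge2$,
\begin{equation}
\pi_{in}(\bar p_{in}-p_{in})\le\epsilon+(d-1)(1-\epsilon_0)\le d-1.\label{eq:share}
\end{equation}
Suppose that $x_{in}<\ell_{in}$. Then $r_{in}=d\ell_{in}$, so
\[
\bar p_{in}-p_{in}\ge r_{in}-x_{in}>(d-1)\ell_{in}.
\]
Together with $\pi_{in}>1/\ell_{in}$, this contradicts \eqref{eq:share}. Hence $\ell\le x\le u$ and $\Gt(p)=f(p)$.
\end{proof}

We measure the interference by the index
\[
\theta\triangleq\max_n\lambda_{\max}\Bigl(\frac{\Theta(n)+\Theta(n)^T}2\Bigr),\quad
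\Theta_{ij}(n)\triangleq H_{ij}(n)\frac{u_{jn}}{\ell_{in}}.
\]
A simpler measure is the \emph{relative interference} $\eta$, defined as the largest row or column sum among the matrices $[H_{ij}(n)r_{jn}/r_{in}]_{i,j}$. At high SNR, their entries are the interference-to-signal ratios at the largest feasible powers.

\begin{prop}\label{pro:mon}
(a) The map $\Gt$ is Lipschitz on $\mathbb R^d$ with constant $L^{\mathrm t}\triangleq\max_n\|\diag(\ell_{in}^{-2})_iA(n)\|$. It is monotone if $\theta\le1$. If $\theta<1$, it is strongly monotone and the VE is unique.

(b) $\Psi\succeq0$ implies $\theta\le1$, and $\Psi\succ0$ implies $\theta<1$.

(c) $\theta\le d\eta(1+\eta)$. In particular, $\eta\le1/(d+1)$ implies $\theta<1$.
\end{prop}
\begin{proof}
See Appendix~\ref{app:mon}.
\end{proof}

Estimates of the type used in \cite{PSPF,SFPP} have $s_{in}$ in place of $\ell_{in}$, and so they diverge as the noise vanishes. In contrast, if the power limits are positive, then $\bar p_{in}$ and $\ell_{in}$ have positive limits as $s\to0$. Both $\theta$ and $L^{\mathrm t}$ therefore remain bounded.

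\section{Distributed Computation of GNE and VE}

Let $G$ be either surrogate, and take $W=I$ if $G=\Gt$. The MUE on channel $n$ keeps a price $\nu_n\ge0$ and the constant $\kappa_n\triangleq\sum_ic_{in}^2/w_i$. For states $z=(p,\nu)$ and $z'=(p',\nu')$ and a step size $\tau$, define $U(z,z')=(p^+,\nu^+)$ by
\begin{align*}
p_{in}^+&=\Bigl[p_{in}-\frac\tau{w_i}\bigl(G_{in}(p')+c_{in}\nu_n'\bigr)-\lambda_i\Bigr]_0^{P_{in}},\\
\nu_n^+&=\Bigl[\nu_n+\frac\tau{\kappa_n}g_n(p')\Bigr]_+,
\end{align*}
where $\lambda_i$ is the least nonnegative number for which BS $i$ meets its budget.

\begin{algorithm}[h]
\caption{Distributed Surrogate Pricing}
1: Choose $z^0\in\cS^{\mathrm{pow}}\times\mathbb R_+^N$ and set $k=0$;

2: Transmit and broadcast $z^k$, and compute $\hat z^k=U(z^k,z^k)$;

3: Transmit and broadcast $\hat z^k$, and compute $z^{k+1}=U(z^k,\hat z^k)$;

4: Increase $k$ by one and return to step 2.
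\end{algorithm}

Once the constants are set, the signaling is of the same kind as in \cite{Wang}. Each BS learns $x_{in}$ from its own user, and each MUE measures $g_n$. The MUE broadcasts $\Gamma_n\nu_n/h_{00}(n)$, from which SBS $i$ obtains $c_{in}\nu_n$ by channel reciprocity. The BSs exchange no messages during the iteration.

\begin{thm}\label{thm:gne}
Suppose that \eqref{eq:D} holds, and run Algorithm 1 with $G=\Ga$ and $0<\tau<1/(1+L^{\mathrm a})$. For all noise levels, power limits, and feasible QoS targets, and from every initial state, $z^k$ converges linearly to a point $(p^\star,\nu^\star)$ such that $p^\star$ is a GNE. The convergence factor depends only on $(H(n),\Gamma_n)_n$, $W$, and $\tau$.

In particular, if $\rho(\bar H)<1$, this holds with the weights of Lemma~\ref{lem:w} and $\tau=1/4$, and $p^\star$ does not depend on $z^0$. In that case, for rational $H$, $s$, $\Gamma$, and power limits, an exact GNE can also be computed centrally in polynomial time.
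\end{thm}

\begin{thm}\label{thm:ve}
Suppose that $\theta\le1$, and run Algorithm 1 with $G=\Gt$ and $0<\tau<1/(1+L^{\mathrm t})$. From every initial state, $z^k$ converges to a point $(p^\star,\nu^\star)$ such that $p^\star$ is a VE. If $\theta<1$, the convergence is linear.

Moreover, for $\theta\le1$ and $0<\epsilon\le\epsilon_0$, an $\epsilon$-VE can be computed with $O(1+(L^{\mathrm t}D^2/\epsilon)^2)$ projections onto $\cS$, where $D$ is the diameter of $\cS$.
\end{thm}
\begin{proof}[Proof of Theorems \ref{thm:gne} and \ref{thm:ve}]
See Appendix~\ref{app:conv}.
\end{proof}

By Lemma~\ref{lem:w}(b) and Proposition~\ref{pro:mon}(b), each theorem covers every network covered by \cite[Thms.~2 and 3]{Wang}. When $\rho(\bar H)<1$, suitable weights can be found from aggregate interference measurements, as described in Appendix~\ref{app:w}.

The constant in $\rho(\bar H)<1$ cannot be raised for this algorithm. To see this, fix $h>1$ and take two channels, equal noise levels, unit SBS power limits, and no cross-tier interference. Let $M$ be odd, and let SBS $i$ hear only SBS $i+1$, cyclically, with normalized gain $h$. Then $\rho(\bar H)=h$. At a GNE the differences $e_i=p_{i1}-p_{i2}$ satisfy $e_i=[-he_{i+1}]_{-1}^1$. An odd composition of nonincreasing maps has at most one fixed point, so $e=0$. Near this point, on the face where the budgets are tight, one iteration multiplies $e$ by $I-\tau B+\tau^2B^2$, where $B$ is the SBS block of $A(n)$. The matrix $B$ has the eigenvalue $\lambda=1-he^{\mathrm i\pi/M}$. For large $M$ we have $|\arg(-\lambda)|<\pi/4$, so $\mathrm{Re}(1-\tau\lambda+\tau^2\lambda^2)>1$. The only GNE is thus unstable for every $W$ and $\tau$.

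\section{Limits of the Variational Equilibrium}

One would like Theorem~\ref{thm:ve} to hold under the hypothesis of Theorem~\ref{thm:gne}. We now show that uniqueness and tractability of the VE fail even for \emph{acyclic} networks, in which the BSs can be ordered so that $\bar H$ is strictly triangular. In such a network $\rho(\bar H)=0$. Moreover, $\Psi$ is triangular with positive diagonal and hence is a P-matrix.

\begin{prop}\label{pro:three}
For every $\delta>0$ there is an acyclic network with $M=2$, $N=1$, and $\theta\le1+\delta$ that has three VEs.
\end{prop}
\begin{proof}
Drop the channel index. Take $\Gamma=H_{01}=H_{02}=1$ and $H_{12}=2+\delta$, with all other cross gains zero. Let
\[
(s_0,s_1,s_2)=(\Omega^2,\ \Omega,\ \Omega+1+\delta/2),
\]
and let the power limits be $\Omega^2+1$, $1$, and $1$. The QoS constraint is $p_1+p_2\le p_0-\Omega^2$. A point is a VE exactly when it maximizes $\sum_iq_i/x_i$ over $q\in\cS$, with $x$ evaluated at that point. At $p=(\Omega^2+1,1-t,t)$ we have $x_1-x_2=\delta(t-1/2)$. Hence $t=0$, $1/2$, and $1$ all give VEs. As $\Omega\to\infty$, we have $\Theta_{12}\to2+\delta$ and $\Theta_{0j}\to0$, so $\theta\to1+\delta/2$.
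\end{proof}

The VEs at $t=0$ and $t=1$ persist, as does the P-matrix property, if the zero gains are replaced by small positive ones. This disproves the assertion in \cite[Prop.~1]{Wang} that the VE is unique whenever $\Psi$ is a P-matrix. The argument there uses the uniform P-property, which gives uniqueness on a product of strategy sets, whereas $\cS$ is not such a product. Theorems 2 and 3 of \cite{Wang} assume (semi)definiteness and are not affected.

The example above has low SNR. At high SNR, the question is whether the factor $d$ in Proposition~\ref{pro:mon}(c) is needed. It is needed, up to an absolute constant.

\begin{prop}\label{pro:order}
For all $M\ge2$ and $N\ge3$ there is an acyclic network with $\eta\le95/d$ that has more than one VE.
\end{prop}
\begin{proof}
See Appendix~\ref{app:order}.
\end{proof}

Nonuniqueness alone would not rule out an efficient algorithm. The next theorem does, for centralized as well as distributed methods, unless $\mathrm{PPAD}\subseteq\mathrm{FP}$.

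\begin{thm}\label{thm:hard}
For every $\delta>0$ there is a constant $\epsilon>0$ such that finding an $\epsilon$-VE is PPAD-hard for acyclic networks with $\theta\le1+\delta$. This holds even if $P_0/N$ and all other numerical data lie in a finite set of rationals that depends only on $\delta$.
\end{thm}
\begin{proof}
See Appendix~\ref{app:hard}.
\end{proof}

For data of this kind, the number of projections in Theorem~\ref{thm:ve}, applied with accuracy $\min\{\epsilon,\epsilon_0\}$, is polynomial in $d$. Thus $\theta=1$ is the threshold for both uniqueness and tractability of the VE. On the hard instances themselves, Theorem~\ref{thm:gne} gives an exact GNE in polynomial time.

\section{Numerical Example}

We evaluate the conditions for $M=6$ and $N=10$, the dimensions used in \cite{Wang}. Let all power limits and all $\Gamma_n$ equal $1$. Let $s_{in}=10^{-4}$, which is a full-power SNR of 40\,dB, and let $H_{ij}(n)=h$ for $i\ne j$. Then $\Psi\succeq0$ is equivalent to
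\[
Mh\le10^{-8}/(1+10^{-4}+Mh)^2.
\]
Also $\rho(\bar H)=Mh$, and $\eta\le1.001Mh$ whenever $Mh\le1$. The resulting guarantees are as follows.

\begin{center}
\begin{tabular}{llc}
\hline
Condition & Limit & Admissible $Mh$\\
\hline
$\Psi\succeq0$ \cite{Wang} & VE & about $10^{-8}$\\
$\theta\le1$ with $s$ in place of $\ell$ & VE & about $10^{-4}$\\
Theorem~\ref{thm:ve} with Prop.~\ref{pro:mon}(c) & VE & $0.014$\\
Theorem~\ref{thm:gne} & GNE & $1$\\
\hline
\end{tabular}
\end{center}

As the SNR grows further, the first two bounds tend to zero, while the last two remain valid.

\section{Conclusions and Extensions}

Under global QoS constraints, price broadcasting reaches a GNE at a linear rate under the same spectral condition that governs ordinary iterative water-filling. The VE can also be reached at any SNR, but it requires a stronger condition, which is sharp in terms of $\theta$ and of optimal order in terms of $\eta$.

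The approach extends in two directions. 1) Further QoS constraints: Lemma~\ref{lem:aff} only needs each shared linear constraint to involve a single channel, and Lemma~\ref{lem:loc} holds for any nonempty polytope in $\mathbb R_+^d$. Both therefore apply to several MBSs and to per-channel targets for small cell users. 2) Strong symmetric interference: if every $WA(n)$ is symmetric, then $\Ga$ is the gradient of a quadratic function. Gradient projection with a small constant step converges linearly to a stationary point of any quadratic function on a polytope \cite{LT}. By Lemma~\ref{lem:aff}, it then yields a GNE however large the gains are, at the cost of an inner loop for the projection onto $\cS$.

The results have limits. The GNE of Theorem~\ref{thm:gne} depends on $W$ and $K$ and is in general not a VE. We make no claim about its sum rate, and we have not treated the sum-rate problem of \cite{Wang}. Our sharpness statements concern the worst case, so particular networks with $\theta>1$ may still be easy.

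\appendix

\subsection{Results Used from the Literature}\label{app:tools}

A map $T$ is monotone if $(z-z')^T(T(z)-T(z'))\ge m\|z-z'\|^2$ for all $z,z'$ with $m=0$, and strongly monotone if this holds with some $m>0$. A continuous VI on a nonempty compact convex set has a solution, and a strongly monotone VI has at most one \cite{FP}.

\begin{lem}[\cite{Kor}, {\cite[Sec.~12.1]{FP}}]\label{lem:eg}
Let $\cZ$ be closed and convex, with projection $\Pi$. Let $T$ be monotone and $\Lambda$-Lipschitz, and let the solution set $\cZ^\star$ of $\VI(\cZ,T)$ be nonempty. For $0<\tau<1/\Lambda$, the iteration
\[
\hat z^k=\Pi(z^k-\tau T(z^k)),\quad z^{k+1}=\Pi(z^k-\tau T(\hat z^k))
\]
converges to a point of $\cZ^\star$. For every $z^\star\in\cZ^\star$,
\begin{equation}
\|z^{k+1}-z^\star\|^2\le\|z^k-z^\star\|^2-(1-\tau^2\Lambda^2)\|z^k-\hat z^k\|^2.\label{eq:fejer}
\end{equation}
\end{lem}

\begin{lem}[\cite{Rob}]\label{lem:rob}
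Let $\Sigma$ be a set-valued map whose graph is a finite union of polyhedra. There is a constant $C$, depending only on $\Sigma$, such that each point $a_0$ has a neighborhood on which
$\Sigma(a)\subseteq\Sigma(a_0)+C\|a-a_0\|\mathbb B$,
where $\mathbb B$ is the closed unit ball.
\end{lem}

An instance of \textsc{Pure-Circuit} consists of nodes and gates. Each gate involves three distinct nodes, and each node is the output of exactly one gate. The task is to assign values in $\{0,1,\bot\}$ to the nodes subject to two rules. A NOR gate has two inputs and one output. The output must be $1$ if both inputs are $0$, and $0$ if some input is $1$. A PURIFY gate has one input and two outputs. At least one output must lie in $\{0,1\}$, and both must equal the input if the input lies in $\{0,1\}$.

\begin{lem}[{\cite[Thm.~2.1]{DFHM}}]\label{lem:pc}
\textsc{Pure-Circuit} is PPAD-complete.
\end{lem}

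\subsection{Proof of Lemma \ref{lem:w}}\label{app:w}

(a) Suppose that positive vectors $a$ and $a'$ satisfy
\begin{equation}
H(n)a\le a,\qquad H(n)^Ta'\le a'\qquad\forall n.\label{eq:schur}
\end{equation}
We apply the Schur test. Put $w_i=a_i'/a_i$, $v_i=\sqrt{a_ia_i'}$, and $B=W^{1/2}H(n)W^{-1/2}$. Then $Bv\le v$ and $B^Tv\le v$, so $B^TBv\le v$. Since $B\ge0$ and $v>0$, this gives $\|B\|\le1$. Hence $I+B\succeq0$ and $\|I+B\|\le2$, which are the two claims. Strict inequalities in \eqref{eq:schur} give $\|B\|<1$ and $WA(n)\succ0$.

If $\rho(\bar H)<1$, then $a=(I-\bar H)^{-1}\mathbf1$ and $a'=(I-\bar H^T)^{-1}\mathbf1$ satisfy \eqref{eq:schur} strictly. If $\rho(\bar H)=1$ and $\bar H$ is irreducible, take its right and left Perron vectors.

When $\rho(\bar H)<1$, the individual cross gains need not be known. Starting from $a^0=0$, iterate
\[
a_i^{t+1}=1+\max_n[H(n)a^t]_i.
\]
This requires only the aggregate interference that results when each BS $j$ sends a pilot with power proportional to $a_j^t$. The sequence is nondecreasing and bounded by $(I-\bar H)^{-1}\mathbf1$. Eventually all increments are below $1$, and then $H(n)a^t\le a^{t+1}-\mathbf1<a^t$. The same iteration with $H(n)^T$, run on the reverse links, gives $a'$.

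(b) The off-diagonal entries of $\Psi$ are nonpositive. If $\Psi$ is a P-matrix, then the matrix $\Phi$ with zero diagonal and $\Phi_{ij}=|\Psi_{ij}|/\Psi_{ii}$ has $\rho(\Phi)<1$, by the standard characterization of M-matrices (see \cite[Lemma~2]{Wang}). Since $\Psi_{ii}\le s_{in}^{-2}$, we have
\[
\Psi_{ii}H_{ij}(n)\le|\Psi_{ij}|\qquad(j\ne i).
\]
Thus $\bar H\le\Phi$, which proves the first claim. With $w_i=\Psi_{ii}$, the same inequality gives $e^TWA(n)e\ge|e|^T\Psi|e|$ for all $e$, which proves the second.

\subsection{Proof of Proposition \ref{pro:mon}}\label{app:mon}

We work on one channel and omit its index.

(a) The function $y_i$ is continuously differentiable, with $y_i'(x_i)=-\xi_i^{-2}$ for $\xi_i=[x_i]_{\ell_i}^{u_i}$. The Jacobian of $\Gt$ is block diagonal over the channels, with blocks $J=\diag(\xi_i^{-2})A$. The entrywise bound $0\le J\le\diag(\ell_i^{-2})A$ gives the Lipschitz constant. Write an arbitrary vector $v$ as $v_i=\xi_ie_i$. Then
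\begin{align*}
v^TJv&=\|e\|^2+\sum_{i\ne j}H_{ij}\frac{\xi_j}{\xi_i}e_ie_j\\
&\ge\|e\|^2-|e|^T\Theta|e|\ge(1-\theta)\|e\|^2.
\end{align*}
Since $\|e\|\ge\|v\|/\max_iu_i$, integration along segments gives the monotonicity claims. Uniqueness of the VE follows from Lemma~\ref{lem:loc}.

(b) Since $\bar p\le p^{\max}$, we have $u_i^2\Psi_{ii}\le1$. Since $u_i\ge\ell_i\ge s_i$, we also have $u_iu_j|\Psi_{ij}|\ge H_{ij}u_iu_j/s_i^2\ge\Theta_{ij}$. Hence, for $e\ge0$ and $v_i=u_ie_i$,
\[
e^T(I-\Theta)e\ge v^T\Psi v.
\]
Now take $e$ to be a nonnegative eigenvector for the largest eigenvalue of $\Theta+\Theta^T$.

(c) We have $u_j\le r_j+\sum_kH_{jk}r_k\le(1+\eta)r_j$ and $\ell_i\ge r_i/d$. Thus $\Theta_{ij}\le d(1+\eta)H_{ij}r_j/r_i$, and the row sums of $(\Theta+\Theta^T)/2$ are at most $d\eta(1+\eta)$. For $\eta\le1/(d+1)$ this is at most $d(d+2)/(d+1)^2<1$.

\subsection{Proof of Theorems \ref{thm:gne} and \ref{thm:ve}}\label{app:conv}

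\emph{Convergence.} Let $\cZ=\cS^{\mathrm{pow}}\times\mathbb R_+^N$ and
\[
T(p,\nu)=\bigl((G_{in}(p)+c_{in}\nu_n)_{i,n},\,-g(p)\bigr).
\]
By linear programming duality, $p$ solves $\VI(\cS,G)$ exactly when $(p,\nu)$ solves $\VI(\cZ,T)$ for some $\nu$. In particular, $\cZ^\star\ne\emptyset$.

Pass to the variables $\sqrt{w_i}\,p_{in}$ and $\sqrt{\kappa_n}\,\nu_n$, divide the components of $T$ by the same factors, and keep the notation. Algorithm 1 then becomes the iteration of Lemma~\ref{lem:eg}. The part of $T$ that comes from $G$ is monotone and $L$-Lipschitz, with $L=L^{\mathrm a}$ or $L^{\mathrm t}$. The rest is a constant plus a skew-symmetric linear map, built from the $N\times d$ matrix whose $n$th row has entries $c_{in}/\sqrt{\kappa_nw_i}$ on channel $n$. These rows have unit length and disjoint supports, so the linear map has norm $1$. Thus Lemma~\ref{lem:eg} applies with $\Lambda=L+1$. The limit gives a GNE by Lemma~\ref{lem:aff}, or a VE by Lemma~\ref{lem:loc}.

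\emph{Reduction to an error bound.} Let $\mathcal N$ denote the normal cone of $\cZ$, and put
\[
e^k=(z^k-\hat z^k)/\tau+T(\hat z^k)-T(z^k).
\]
The definition of $\hat z^k$ gives
\begin{equation}
e^k\in T(\hat z^k)+\mathcal N(\hat z^k),\qquad\|e^k\|\le\frac2\tau\|z^k-\hat z^k\|,\label{eq:res}
\end{equation}
and $e^k\to0$ by \eqref{eq:fejer}. Suppose that, for all large $k$,
\begin{equation}
\Delta_k\triangleq\dist(\hat z^k,\cZ^\star)\le C\|e^k\|.\label{eq:eb}
\end{equation}
Then $\dist(z^k,\cZ^\star)\le(1+2C/\tau)\|z^k-\hat z^k\|$. By \eqref{eq:fejer}, $\dist(z^{k+1},\cZ^\star)\le\varrho\dist(z^k,\cZ^\star)$, where
\[
\varrho^2=1-\frac{1-\tau^2\Lambda^2}{(1+2C/\tau)^2}<1.
\]
Inequality \eqref{eq:fejer} also shows that the limit lies within $2\dist(z^k,\cZ^\star)$ of $z^k$. So \eqref{eq:eb} implies linear convergence with factor $\varrho$.

\emph{The affine surrogate.} Collect $s$, $K$, and the power limits in a vector $\omega$, and let
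\[
\Sigma(\omega,e)=\{z\in\cZ:e\in T(z)+\mathcal N(z)\},
\]
where $\cZ$ and $T$ are formed with the data $\omega$. The map $T$ is affine in $(z,\omega)$, and $\omega$ enters $\cZ$ only through the right-hand sides of linear inequalities. Splitting according to the active inequalities shows that the graph of $\Sigma$ is a finite union of polyhedra, which depend only on $H$, $\Gamma$, and $W$. Lemma~\ref{lem:rob} at $(\omega,0)$ gives \eqref{eq:eb}, with $C$ independent of $\omega$.

If $\rho(\bar H)<1$, Lemma~\ref{lem:w} gives $\Lambda\le3$ and makes $\Ga$ strongly monotone, so $p^\star$ does not depend on $z^0$. For rational data, the weights $a_i'/a_i$ and suitable $K_i$ are computable in polynomial time. The Karush--Kuhn--Tucker (KKT) conditions of $\VI(\cS,\Ga)$ form a solvable linear complementarity problem
\[
v\ge0,\quad Qv+q\ge0,\quad v^T(Qv+q)=0
\]
with $Q\succeq0$. Minimizing $v^T(Qv+q)$ under the two linear constraints is a convex quadratic program. Such programs can be solved exactly in polynomial time \cite{KTK}.

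\emph{The truncated surrogate.} Let $\theta<1$, let $m>0$ be a strong monotonicity modulus of $\Gt$, and let $p^\star$ be the VE. Form $T_0$ from $T$ by replacing $\Gt(p)$ with $\Gt(p^\star)+p-p^\star$. The new VI on $\cS$ has the same unique solution $p^\star$ and the same multipliers. Hence $\VI(\cZ,T_0)$ also has solution set $\cZ^\star$. The vector $e^k+T_0(\hat z^k)-T(\hat z^k)$ tends to zero and lies in $T_0(\hat z^k)+\mathcal N(\hat z^k)$. Since $T_0$ is affine, Lemma~\ref{lem:rob} gives, for large $k$,
\[
\Delta_k\le C_0\bigl(\|e^k\|+(L+1)\|\hat p^k-p^\star\|\bigr).
\]
Testing \eqref{eq:res} against the point of $\cZ^\star$ nearest to $\hat z^k$ gives $m\|\hat p^k-p^\star\|^2\le\|e^k\|\Delta_k$. Therefore
\[
\Delta_k\le C_0\|e^k\|+C_0(L+1)\sqrt{\|e^k\|\Delta_k/m},
\]
which implies \eqref{eq:eb} with $C=2C_0+C_0^2(L+1)^2/m$.

Finally, let $\theta\le1$ and apply Lemma~\ref{lem:eg} directly to $\VI(\cS,\Gt)$, starting in $\cS$, with $\tau=1/(2L^{\mathrm t})$. Summing \eqref{eq:fejer} and using \eqref{eq:res} shows that $\|e^j\|=O(L^{\mathrm t}D/\sqrt k)$ for some $j<k$. By \eqref{eq:res}, $\hat p^j$ is a $D\|e^j\|$-solution. Lemma~\ref{lem:loc} now gives the stated number of projections.

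\subsection{Proof of Proposition \ref{pro:order}}\label{app:order}

Let $m=4+(N-2)M$, so that $m\ge2d/9$. Put $\Gamma_n=\Gamma=Mm$ and $s_{0n}=H_{0j}(n)=1/\Gamma$ for $j\ge1$. The QoS constraints become $1+\sum_{j\ge1}p_{jn}\le p_{0n}$. All budgets, and all peak limits not specified below, equal $m+N-1$.

On channels 1 and 2, SBS 1 has noise $1$, SBS 2 has noise $3$ and peak limit $1$, and $H_{12}=5$. The other SBSs have noise $1$ and peak limit $0$ there. On the remaining channels, every SBS has noise $1/2$ and peak limit $1$. All other cross gains vanish, so the network is acyclic.

We have $\bar p_{0n}=m$ and $r_{jn}\le m\le r_{0n}$ for $j\ge1$. On channels 1 and 2, $r_{1n}=m$ and $r_{2n}=4$. Therefore
\[
\eta\le20/m+M/\Gamma=21/m\le95/d.
\]

Let SBSs 1 and 2 use the powers $(2,0)$ on channel 1 and $(0,1)$ on channel 2. Let all SBSs use power $1$ on the other channels, and choose the MBS powers so that every QoS constraint is tight. This exhausts the MBS budget, because $3+2+(N-2)(M+1)=m+N-1$.

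Put $\chi=\Gamma/(1+\Gamma)\in[1/2,1]$, so that $1/x_{0n}=\chi/p_{0n}$. Assign the multiplier $\lambda=(1+\chi)/3$ to the MBS budget, zero to the SBS budgets, and $\mu_n=\lambda-\chi/p_{0n}$ to the QoS constraints. The KKT conditions of the MBS hold by construction. Those of the SBSs hold because
\begin{align*}
&\mu_1=1/3=1/x_{11}=1/x_{21},\\
&1/x_{12}=1/6\le\mu_2=1/3-\chi/6\le1/4=1/x_{22},\\
&0\le\mu_n\le2/3=1/x_{jn}\qquad(n\ge3,\ j\ge1).
\end{align*}
The point is thus a VE. Exchanging channels 1 and 2 gives a second VE.

\subsection{Proof of Theorem \ref{thm:hard}}\label{app:hard}

We reduce from \textsc{Pure-Circuit}. We may assume that each node is an input of at most one gate. Indeed, a node that feeds several gates can feed them through a tree of PURIFY gates, which copies the values $0$ and $1$. Any solution of the enlarged instance restricts to a solution of the original one.

Fix an integer $\beta\ge\max\{2,3/\delta\}$, and put $\alpha=2+\beta^{-2}$. Let $\Omega$ be a large integer and $\epsilon=\Omega^{-3}$. All constants in $O(\cdot)$ below depend only on $\beta$, so $\Omega$ can be chosen independently of the circuit.

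\emph{Step 1: the network.} Each node $v$ has two channels $v^+$ and $v^-$ and three SBSs $\mathsf C_v$, $\mathsf L_v$, and $\mathsf R_v$. Each SBS has budget $1$. It has peak limit $1$ on the two channels specified below. On all other channels it has peak limit $0$ and noise $\Omega$.

There are four \emph{home} links, each with noise $\Omega$: $\mathsf C_v$ and $\mathsf L_v$ use $v^+$, while $\mathsf C_v$ and $\mathsf R_v$ use $v^-$. On their home links, $\mathsf L_v$ and $\mathsf R_v$ hear $\mathsf C_v$ with normalized gain $\alpha$.

In addition, $\mathsf L_v$ and $\mathsf R_v$ each have a \emph{guest} link on a channel of another node. There they hear the $\mathsf C$-station of that node with normalized gain $1$. The guest link of $\mathsf L_v$ has noise $\beta\Omega+o_v$, and that of $\mathsf R_v$ has noise $\beta\Omega$. The guest channels and the offsets $o_v$ are chosen as follows.
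\begin{itemize}
\item If $v$ is the output of a NOR gate with inputs $v_1$ and $v_2$, then $\mathsf L_v$ uses $v_1^+$, $\mathsf R_v$ uses $v_2^-$, and $o_v=1/2$.
\item If $v$ is an output of a PURIFY gate with input $v_1$, then $\mathsf L_v$ uses $v_1^-$ and $\mathsf R_v$ uses $v_1^+$. We set $o_v=1/3$ for one output and $o_v=-1/3$ for the other.
\end{itemize}

On every channel the MBS has noise $\beta\Omega$, peak limit $\beta\Omega+1$, and $\Gamma_n=1$. Its budget is $N(\beta\Omega+1)$. We set $H_{0j}(n)=1$ if $(j,n)$ is a home link, and all cross gains not yet specified are zero. Call the sum of the two home powers on a channel its \emph{load}. Feasibility forces each load to be at most $1$. With the MBS at its peak, this is all that the QoS constraints require.

\emph{Step 2: the parameters.} Interference passes only from $\mathsf C$-stations to $\mathsf L$- and $\mathsf R$-stations, and from SBSs to the MBS. Hence the network is acyclic. Each channel carries at most two guests. So $\Theta(n)$ has one nonzero entry that is at most $\alpha+O(1/\Omega)$, and at most four others, each at most $1/\beta+O(1/\Omega)$. Each entry contributes at most half its value to the norm of the symmetric part. For large $\Omega$,
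\[
\theta\le1+\frac1{2\beta^2}+\frac2\beta+O(1/\Omega)\le1+\delta.
\]

\emph{Step 3: one variable per node.} Let $p$ be an $\epsilon$-VE, and let $t_v$ be the power of $\mathsf C_v$ on $v^+$. Fix $v$, and index the six links of its three SBSs by $k$. For $t\in[0,1]$, define powers $q(t)$ on these links by
\[
\begin{array}{lll}
\mathsf C_v:& t\text{ on }v^+,&1-t\text{ on }v^-,\\
\mathsf L_v:& 1-t\text{ on }v^+,&t\text{ as a guest},\\
\mathsf R_v:& t\text{ on }v^-,&1-t\text{ as a guest}.
\end{array}
\]
These powers make the three budgets and the two loads tight. Replacing the six powers in $p$ by $q(t)$ and raising the MBS to its peak gives a point of $\cS$. Since $f<0$, the change in the MBS powers contributes a nonpositive term to the VI. Thus
\begin{equation}
\sum_k(q_k(t)-p_k)f_k(p)\ge-\Omega^{-3}.\label{eq:gad}
\end{equation}

Put $a_k=1$ on home links and $a_k=1/\beta$ on guest links. Let $\zeta_k=x_k(p)-\Omega/a_k$, so that $|\zeta_k|\le4$. Then
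\[
\Omega^2f_k(p)=-\Omega a_k+a_k^2\zeta_k+O(1/\Omega),
\]
and \eqref{eq:gad} becomes
\begin{multline}
\sum_ka_k^2\zeta_k(q_k(t)-p_k)\\
\ge\Omega\sum_ka_k(q_k(t)-p_k)-O(1/\Omega).\label{eq:exp}
\end{multline}
The sum on the right equals $1/\beta$ times the total slack of the three budgets at $p$, plus $1-1/\beta$ times the total slack of the two loads. The left side is $O(1)$. Hence all five slacks are $O(1/\Omega)$, and
\[
p_k=q_k(t_v)+O(1/\Omega).
\]

Drop the nonnegative sum on the right of \eqref{eq:exp} and substitute this estimate. We obtain
\begin{equation}
(t-t_v)\sum_ka_k^2\zeta_kq_k'\ge-O(1/\Omega),\label{eq:line}
\end{equation}
where $q_k'=\pm1$ is the slope of $q_k$. Up to $O(1/\Omega)$, the home links contribute
\begin{multline*}
t_v-(1-t_v)-(1-t_v+\alpha t_v)+\bigl(t_v+\alpha(1-t_v)\bigr)\\
=(2-\alpha)(2t_v-1)=-\beta^{-2}(2t_v-1)
\end{multline*}
to this sum. To the same accuracy, the guest links contribute $\beta^{-2}(2t_v-1+F_v)$, where
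\[
F_v=\begin{cases}
t_{v_1}+t_{v_2}-1/2,&\text{for a NOR output},\\
1-2t_{v_1}+o_v,&\text{for a PURIFY output}.
\end{cases}
\]
The terms in $2t_v-1$ cancel. For large $\Omega$, \eqref{eq:line} therefore gives $(t-t_v)F_v\ge-1/32$ for all $t\in[0,1]$. Taking $t=0$ and $t=1$ yields
\begin{equation}
F_v\ge\tfrac14\Rightarrow t_v\le\tfrac18,\qquad
F_v\le-\tfrac14\Rightarrow t_v\ge\tfrac78.\label{eq:dec}
\end{equation}

\emph{Step 4: decoding.} Give $v$ the value $0$ if $t_v\le1/8$, the value $1$ if $t_v\ge7/8$, and $\bot$ otherwise.

At a NOR gate, two inputs equal to $0$ give $F_v\le-1/4$, and an input equal to $1$ gives $F_v\ge3/8$. At a PURIFY gate, input $0$ gives $F_v\ge5/12$ at both outputs, and input $1$ gives $F_v\le-5/12$ at both. For any input, the two values of $F_v$ differ by $2/3$, so one of them has absolute value at least $1/3$. By \eqref{eq:dec}, every gate is satisfied. The construction and the decoding take polynomial time, and Lemma~\ref{lem:pc} completes the proof.

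\end{document}
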